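\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\bn}{\mathbf n}
\newcommand{\ind}{\mathbf 1}
\newcommand{\oF}{\overline F}

\title{Sharp limit theorems for heavy tailed Markov renewal processes and for critical strip wetting.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
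We consider Markov renewal processes driven by an arbitrary ergodic chain, and we give necessary and sufficient conditions for their convergence towards the $\ga$-stable subordinator. Under a uniform integrability assumption, the rescaled set converges to the $\ga$-stable regenerative set if and only if the stationary tail is regularly varying. We then extend to Markov renewal processes the Caravenna--Doney criterion for the strong renewal theorem, and for $\ga>1/2$ we find the optimal moment exponent for the regeneration time. Finally we show that the critical strip wetting model of length $N$ converges to reflected Brownian motion if and only if the width of the strip is $o(\sqrt N)$. This corrects a theorem of Sohier and settles a case left open by Deuschel and Orenshtein.
\end{abstract}

\section{Introduction and main results.}

\subsection{The Markov renewal setup.}

We study random sets $\tau=\{0=\tau_0<\tau_1<\dots\}$ of integers whose increments $\xi_k=\tau_k-\tau_{k-1}$ are modulated by a Markov chain $J$ on a Polish space $\cE$. Given the past up to step $k$, the pair $(J_{k+1},\xi_{k+1})$ has law $K_{J_k,dy}(n)$, where $K$ is a probability kernel. We write $\bP_x$ for the law started from $J_0=x$, and for $D\subset\cE$ we set
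\[
u_x(n,D):=\sum_{k\ge0}\bP_x[\tau_k=n,\,J_k\in D].
\]
Throughout, $\ga\in(0,1)$ and $\kappa:=\sin(\pi\ga)/\pi$. We denote by $\sigma$ the driftless subordinator whose L\'evy measure has tail $y^{-\ga}$. Its closed range $\cA_\ga$ is the $\ga$-stable regenerative set. Closed sets carry the Matheron topology.

Sohier \cite[Theorems 1.2 and 1.3]{So1} proved that $\tau/N$ converges in law to $\cA_\ga$, and found the asymptotics of $\sum_{j\le n}u_x(j,\cdot)$. He assumed that $\cE$ is compact, that $J$ has a continuous positive transition density, and that $K_{x,dy}(n)$ has a density uniformly equivalent to $\Phi(x,y)L(n)n^{-1-\ga}$, with $\Phi$ continuous and positive and $L$ slowly varying. Our only standing hypothesis is the following.

\begin{assum}\label{as}
There is a probability $\Pi$ such that, for every $x\in\cE$, the law of $J_k$ under $\bP_x$ converges to $\Pi$ in total variation.
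\end{assum}

Let us comment on this assumption and fix some notation.
\begin{itemize}
\item It says that $J$ is aperiodic and positive Harris recurrent. We call $J$ \emph{uniformly ergodic} if the convergence is uniform in $x$, as it is in \cite{So1}. We set $F(n):=\bP_\Pi[\xi_1=n]$ and $\oF(n):=\bP_\Pi[\xi_1>n]$.
\item By Lemma \ref{small} below, there are $r\ge1$, a probability $\nu$ and a measurable function $s\ge0$ with $\sum_\bn\int s(x,\bn)\Pi(dx)>0$ such that
\begin{equation}\label{minor}
\bP_x[(\xi_1,\dots,\xi_r)=\bn,\ J_r\in dy]\ \ge\ s(x,\bn)\,\nu(dy).
\end{equation}
Following Nummelin \cite{Nu}, we cut time into blocks of $r$ steps, and we mark each block with probability equal to the ratio of the right side of \eqref{minor} to the left side. The end $T$ of the first marked block is the \emph{regeneration time}. We set
\[
m:=\bE_\nu[T]<\infty,\qquad Y:=\tau_T,\qquad M:=\max_{k\le T}\xi_k .
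\]
Any choice of $(r,s,\nu)$ is allowed. If $\cE$ is countable, $T$ may be the return time to a recurrent state.
\end{itemize}

We compare the mean number of points up to $n$ with the mean number of steps needed to see a gap longer than $n$:
\[
U_x(n):=\sum_{j\le n}u_x(j,\cE),\qquad V_x(n):=\bE_x\big[\min\{k:\xi_k>n\}\big].
\]

\begin{theorem}\label{main1}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] For some $x$ and some positive sequence $A(N)$, the process $(\tau_{\lfloor tA(N)\rfloor}/N)_{t\ge0}$ converges in law to $\sigma$ under $\bP_x$, in the Skorohod $J_1$ topology.
\item[(ii)] For $\Pi$-almost every $x$, $V_x$ is regularly varying with index $\ga$ and $U_x(n)/V_x(n)\to\kappa/\ga$.
\item[(iii)] $\bP_\nu[Y>n]$ is regularly varying with index $-\ga$, and $\bP_\nu[M>n]\sim\bP_\nu[Y>n]$.
\end{enumerate}
In this case, set $A(n):=m/\bP_\nu[Y>n]$. Then (i) holds for every $x$, and $\tau/N\Rightarrow\cA_\ga$ under every $\bP_x$. Moreover $A(n)^{-1}\sum_{j\le n}u_x(j,\cdot)\to(\kappa/\ga)\Pi$ in total variation for every $x$ with $\bE_x[T]<\infty$, hence for almost every $x$.
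\end{theorem}

One would like a criterion for the convergence of the set alone that involves only $F$. There is none: we show in Section \ref{ex} that regular variation of $\oF$ with index $-\ga$ is neither sufficient nor necessary. It becomes both under a mild condition, and we only characterize the convergence of the set alone under this condition.

\begin{theorem}\label{main2}
Assume that $F$ has infinite mean and that the functions $x\mapsto\bP_x[\xi_1>n]/\oF(n)$, $n\ge0$, are uniformly integrable under $\Pi$. Then, for any $x$, $\tau/N\Rightarrow\cA_\ga$ under $\bP_x$ if and only if $\oF$ is regularly varying with index $-\ga$. In this case (i)--(iii) hold and $A\sim1/\oF$.
\end{theorem}

In \cite{So1} these functions are bounded, so both results quoted above are special cases. Stable limits for dependent increments go back to Durrett and Resnick \cite{DR}. The closest result is due to Tyran-Kami\'nska \cite{TK}: for stationary strongly mixing sequences with a regularly varying marginal, she characterized the convergence (i) with $A=1/\oF$. A converse for Birkhoff sums of Gibbs--Markov maps was proved by Gou\"ezel \cite{Go0}. The passage to cycles is classical. What we add is that nothing is assumed on $F$ or $A$ in Theorem \ref{main1}, together with the criterion (ii) and the converse in Theorem \ref{main2}.

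\subsection{The strong renewal theorem.}

We now turn to the local behavior of $u_x$, which was out of reach in \cite{So1}. We say that $\tau$ is \emph{aperiodic} if there are no root of unity $\zeta\ne1$ and measurable $f$ with $|f|=1$ such that $f(J_1)=\zeta^{\xi_1}f(J_0)$, $\bP_\Pi$-almost surely. The strong renewal theorem at $x$ is the statement
\begin{equation}\label{SRT}\tag{SRT}
\frac{n}{A(n)}\,u_x(n,\cdot)\longrightarrow\kappa\,\Pi\qquad\text{in total variation.}
\end{equation}
For i.i.d.\ increments it holds when $\ga>1/2$ \cite{GL}, or when $F(n)=O(\oF(n)/n)$ \cite{Do}. Caravenna and Doney \cite{CD} proved that it holds exactly when $f=F$ satisfies
\begin{equation}\label{CD}\tag{CD}
\lim_{\gd\searrow0}\ \limsup_{n\to\infty}\ \frac n{A(n)}\sum_{1\le z\le\gd n}f(n-z)\frac{A(z)^2}{z}=0 .
\end{equation}

For dependent increments, the best results we know give sufficient conditions for renewal sequences of operators with a spectral gap. Melbourne and Terhesiu \cite{MT} treat $\ga>1/2$ when the $n$-th operator has norm $O(F(n))$ (see also \cite{MT2}). Gou\"ezel \cite{Go} treats all $\ga$ when this norm is $O(\oF(n)/n)$. Their results also apply to dynamical systems, which we do not consider. For Markov renewal processes we obtain the exact condition.

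\begin{theorem}\label{main3}
Assume that $\tau$ is aperiodic, that $J$ is uniformly ergodic and that $\oF=1/A$ is regularly varying with index $-\ga$. Assume that $\sup_xK_{x,\cE}(n)\le H(n)$, where $\sum_{j>n}H(j)\sim C_0\oF(n)$ for some $C_0<\infty$.
\begin{enumerate}
\item If $H$ satisfies \eqref{CD}, then \eqref{SRT} holds uniformly in $x$.
\item If $H(n)=O(F(n))$ and \eqref{SRT} holds at one $x$, then $F$ satisfies \eqref{CD}.
\end{enumerate}
In particular, if $\sup_xK_{x,\cE}(n)=O(F(n))$, then \eqref{SRT} holds if and only if $F$ satisfies \eqref{CD}.
\end{theorem}

For $\ga<1/2$ the domination by $H$ cannot be dropped (Section \ref{ex}). Without it there is still a necessary and sufficient condition, but it is expressed through the cycles (Proposition \ref{crit}). For $\ga>1/2$ we need neither domination nor a spectral gap.

\begin{theorem}\label{main4}
Let $\ga>1/2$. Assume that $\tau$ is aperiodic and satisfies (i)--(iii). If $\bE_\nu[T^p]<\infty$ for some
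\[
p>\frac{\ga^2}{2\ga-1},
\]
then \eqref{SRT} holds for $\Pi$-almost every $x$. This is false for every $p\in[1,\ga^2/(2\ga-1))$.
\end{theorem}

\subsection{The strip wetting model.}

\subsubsection{Definition of the model.}

Let $S$ be a random walk whose steps $X_i$ have mean $0$, variance $1$ and a density $h$. We assume that $h$ is bounded, and bounded away from zero near the origin. Up to scaling, this is weaker than the hypotheses of \cite{So1}. When we deal with $S$, $\bP_x$ is its law started from $x$, and $\bP=\bP_0$. For $a>0$ and $\cC_N:=\{S_1\ge0,\dots,S_N\ge0\}$, the free and the constrained measures are defined by
\[
\frac{d\bP^f_{N,a,\gb}}{d\bP}:=\frac1{Z_{N,a,\gb}}\exp\Big(\gb\sum_{k=1}^N\ind_{S_k\in[0,a]}\Big)\ind_{\cC_N},\qquad
\bP^c_{N,a,\gb}:=\bP^f_{N,a,\gb}[\,\cdot\,|\,S_N\le a].
\]
The critical point $\gb_c^a$ is the supremum of the $\gb$ for which $\limsup_NN^{-1}\log Z_{N,a,\gb}\le0$.

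\subsubsection{Scaling limits at criticality.}

The scaling limits of this model were posed as a problem in \cite[Chapter 2]{Gi}. They are known for the $\gd$-pinning model \cite{DGZ,CGZ}, and for the strip when $\gb\ne\gb_c^a$ \cite{So2}. At criticality, Deuschel and Orenshtein \cite{DO} obtained reflected Brownian motion for symmetric, strictly log-concave steps and strips of width $o(N^{-1/2})$. They left open the widths $N^{-\gamma}$ with $\gamma<1/2$. We treat all widths. Set $S^N_t:=S_{\lfloor Nt\rfloor}/\sqrt N$ and $\cI_N:=\{n\le N:S_n\in[0,a]\}/N$.

\begin{theorem}\label{main5}
Let $a=a_N$ be any positive sequence and $\gb=\gb_c^{a_N}$. Let $B$ be a Brownian motion on $[0,1]$ in the free case, and a Brownian bridge in the constrained case. In both cases, $S^N\Rightarrow|B|$ if and only if $a_N=o(\sqrt N)$, and then
\[
(S^N,\cI_N)\Rightarrow\big(|B|,\{t:B_t=0\}\big).
\]
Moreover $e^{\gb_c^a}-1$ is of order $1/(a(1+a))$, uniformly in $a>0$.
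\end{theorem}

For fixed $a$, the free contact set thus converges to $\cA_{1/2}\cap[0,1]$. This contradicts \cite[Theorem 1.5]{So1}, where the limit has a non constant density with respect to this law. A gap in that proof was suspected in \cite{DO}. The cause is that the mass missing from the return kernel to the strip is counted in \cite{So1} as paths which never return, whereas it consists of paths killed by the wall. This leads to $Z_{N,a,\gb_c^a}\sim C\sqrt N$ in \cite[Lemma 3.3]{So1}. We will see that $Z_{N,a,\gb_c^a}$ has a finite positive limit.

\subsection{Outline of the paper.}
\begin{enumerate}
\item In Section \ref{sec2} we decompose $\tau$ into cycles and prove Theorems \ref{main1} and \ref{main2}.
\item In Section \ref{sec3} we prove Theorems \ref{main3} and \ref{main4} and give the counterexamples.
\item In Section \ref{sec4} we prove Theorem \ref{main5}. As the width varies with $N$, we need renewal estimates that are uniform in $a$, and we prove them directly.
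\item The appendix contains an estimate on the Green function of the killed walk.
\end{enumerate}

\section{Convergence towards the stable regenerative set.}\label{sec2}

\subsection{Regeneration and notations.}

The next lemma is the usual construction of small sets \cite[Chapter 2]{Nu}, keeping track of the increments.

\begin{lem}\label{small}
There exist $r$, $s$ and $\nu$ satisfying \eqref{minor}.
\end{lem}

\begin{proof}
For a word $\bn=(n_1,\dots,n_j)$, let $k_\bn(x,y)$ be a measurable density of the $\Pi$-absolutely continuous part of $\bP_x[(\xi_1,\dots,\xi_j)=\bn,J_j\in dy]$, truncated at $1$. By Assumption \ref{as}, $\sum_\bn\int k_\bn(x,y)\Pi(dy)>0$ for every $x$. Hence there are words $\bn',\bn''$ and $\gd>0$ such that
\[
\langle k_{\bn'}(x,\cdot),k_{\bn''}(\cdot,z)\rangle_{L^2(\Pi)}\ge2\gd
\]
on a set of pairs $(x,z)$ of positive $\Pi\otimes\Pi$ measure. Cover the separable space $L^2(\Pi)$ by countably many balls of radius $\gd/4$. Taking preimages of two suitable balls, we get sets $D_1,D_2$ of positive measure such that the scalar product is at least $\gd$ on $D_1\times D_2$. We take $\nu=\Pi[\,\cdot\,|D_2]$, and $s(x,\bn)=\gd\,\Pi(D_2)\ind_{D_1}(x)$ if $\bn$ is the concatenation $\bn'\bn''$, $s(x,\bn)=0$ otherwise.
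\end{proof}

We recall the standard consequences of splitting \cite[Chapters 4 and 5]{Nu}. The ends $T=T_0<T_1<\dots$ of the marked blocks are finite stopping times. The state $J_{T_i}$ has law $\nu$ and is independent of $T_0,\dots,T_i$ and $\xi_1,\dots,\xi_{T_i}$. So the cycles $(\xi_k)_{T_{i-1}<k\le T_i}$, $i\ge1$, are i.i.d. We denote their sums by $Y_i$ and their maxima by $M_i$. One has $m<\infty$ and
\begin{equation}\label{occ}
\bE_\nu\sum_{k=0}^{T-1}\ind_{J_k\in D}=m\Pi(D),\qquad \bE_\nu\sum_{k=1}^{T}\ind_{\xi_k=n}=mF(n).
\end{equation}
The same formula for the chain $(J_{ir})_i$ shows that $\Pi$ is a mixture of the laws of $J_{ir}$ given $ir<T$. Therefore a moment of $T$ or $Y$ which is finite under $\bP_\nu$ is finite under $\bP_x$ for almost every $x$.

Let $u_Y(n):=\sum_{j\ge0}\bP_\nu[Y_1+\dots+Y_j=n]$, and define
\[
G_x(n,D):=\bE_x\sum_{k<T}\ind_{\tau_k=n,\,J_k\in D},\qquad
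\Omega_x(n,D):=\sum_j\bP_x[Y=j]\,G_\nu(n-j,D).
\]
We omit $D$ when $D=\cE$. Splitting at the first and the last regeneration gives
\begin{equation}\label{dec}
u_x(n,\cdot)=G_x(n,\cdot)+\sum_{z=0}^n\Omega_x(n-z,\cdot)\,u_Y(z),\qquad\sum_n\Omega_x(n,\cdot)=m\Pi .
\end{equation}

\subsection{Proof of Theorem \ref{main1}.}

\emph{(iii) implies (i).} Let $A(N)=m/\bP_\nu[Y>N]$. By Karamata's theorem,
\[
\bE_\nu\big[e^{-M/N}(1-e^{-(Y-M)/N})\big]=\bE_\nu[1-e^{-Y/N}]-\bE_\nu[1-e^{-M/N}]=o(1/A(N)).
\]
Distinguishing whether $M\le LN$ or not, we get $\limsup_NA(N)\bE_\nu[1-e^{-(Y-M)/N}]\le mL^{-\ga}$ for every $L$. So this limit is zero, and for every $t$,
\begin{equation}\label{negl}
\frac1N\sum_{i\le tA(N)}(Y_i-M_i)\to0\quad\text{in probability.}
\end{equation}
Let $k_i$ be the index of a largest increment of the $i$-th cycle, and set $\tilde\tau_k:=\sum_{i:k_i\le k}Y_i$. If $k$ belongs to the $i$-th cycle, then $|\tau_k-\tilde\tau_k|\le\tau_{T_0}+Y_i-M_i$. By \eqref{negl} we may replace $\tau$ by $\tilde\tau$ in (i).

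The process $N^{-1}\sum_{i\le tA(N)/m}Y_i$ converges to $\sigma$ by the invariance principle for i.i.d.\ sums. The process $\tilde\tau_{\lfloor tA(N)\rfloor}/N$ is obtained from it by the piecewise linear time change which maps $k_i/A(N)$ to $mi/A(N)$. This is a homeomorphism, and it tends to the identity locally uniformly since $k_i/i\to m$ almost surely. So (i) holds for every $x$. The closed range is a $J_1$-continuous function at nondecreasing unbounded paths, whence $\tau/N\Rightarrow\cA_\ga$.

\emph{(i) implies (iii).} Necessarily $A(N)\to\infty$. For $j_N:=\lfloor A(N)/m\rfloor$ we have $T_{j_N}/A(N)\to1$, and $\sigma$ is almost surely continuous at time $1$. Hence $N^{-1}\sum_{i\le j_N}Y_i$ converges in law to $\sigma_1$, and $N^{-1}\max_{i\le j_N}M_i$ converges in law to the largest jump of $\sigma$ on $[0,1]$. The classical criteria for sums and maxima of i.i.d.\ arrays give
\[
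j_N\bP_\nu[Y>Ny]\to y^{-\ga},\qquad j_N\bP_\nu[M>Ny]\to y^{-\ga}\qquad(y>0),
\]
which is (iii).

\emph{(ii) is equivalent to (iii).} Both fail if $F$ has bounded support, so we assume that $q_n:=\bP_\nu[M>n]>0$ for all $n$. Fix $x$ with $\bE_x[T]<\infty$. Wald's identity, applied up to the first cycle with a gap longer than $n$, gives $\bE_\nu[T;M\le n]/q_n\le V_\nu(n)\le m/q_n$. Since $V_x(n)=O(1)+\bP_x[M\le n]V_\nu(n)$, we get $V_x(n)\sim m/q_n$.

Let $U_Y(n):=\sum_{z\le n}u_Y(z)$. For fixed $j$, the ratio $U_Y(n-j)/U_Y(n)$ is at most $1$ and tends to $1$. So \eqref{dec} yields
\[
U_Y(n)^{-1}\sum_{j\le n}u_x(j,\cdot)\to m\Pi\quad\text{in total variation.}
\]
Finally, $U_Y$ is regularly varying with index $\ga$ if and only if $\bP_\nu[Y>n]$ is regularly varying with index $-\ga$, and then $U_Y(n)\bP_\nu[Y>n]\to\kappa/\ga$ \cite[Section 8.6]{BGT}. This proves the equivalence and the last assertion of the theorem.\qed

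\subsection{Proof of Theorem \ref{main2}.}

For $\gl>0$ let $\phi(\gl):=\bE_\Pi[1-e^{-\gl\xi_1}]$ and $g_\gl(x):=\bE_x[1-e^{-\gl\xi_1}]/\phi(\gl)$. Each $g_\gl$ is a convex combination of the functions $\bP_x[\xi_1>n]/\oF(n)$, so the family $(g_\gl)$ is uniformly integrable. Since $F$ has infinite mean, $\gl=o(\phi(\gl))$ as $\gl\searrow0$.

Write $\xi^*_k:=\max_{i<k}\xi_i$, with $\xi^*_1=0$. Removing the largest term from the sum $\sum_{k\le T}(1-e^{-\gl\xi_k})$ and using \eqref{occ}, we get
\[
\Delta(\gl):=m\phi(\gl)-\bE_\nu[1-e^{-\gl M}]=\bE_\nu\sum_{k=1}^T\big(1-e^{-\gl(\xi_k\wedge\xi_k^*)}\big).
\]
A term with $\xi_k^*\le R$ is at most $\gl R$. A term with $\xi_k^*>R$ has conditional expectation at most $\phi(\gl)g_\gl(J_{k-1})$ given the past. Hence, for all $R,L>0$,
\[
\frac{\Delta(\gl)}{\phi(\gl)}\le\frac{m\gl R}{\phi(\gl)}+L\,\bE_\nu[T;M>R]+m\int_{g_\gl>L}g_\gl\,d\Pi .
\]
Letting $\gl\searrow0$, then $R\to\infty$, then $L\to\infty$, we find $\Delta=o(\phi)$. By subadditivity of $y\mapsto1-e^{-y}$,
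\begin{equation}\label{nocl}
\bE_\nu[1-e^{-\gl M}]\sim\bE_\nu[1-e^{-\gl Y}]\sim m\phi(\gl),\qquad\bE_\nu[1-e^{-\gl(Y-M)}]=o(\phi(\gl)).
\end{equation}
If $\oF$ is regularly varying with index $-\ga$, then \eqref{nocl} and Karamata's Tauberian theorem give (iii) with $A\sim1/\oF$, and Theorem \ref{main1} applies.

Conversely, assume that $\tau/N\Rightarrow\cA_\ga$, and set $j_N:=\lceil L/\phi(1/N)\rceil$. By \eqref{nocl}, the first $j_N$ cycles cover $[0,tN]$ except with probability at most $e^{t-mL}+o(1)$, and $\sum_{i\le j_N}(Y_i-M_i)=o(N)$ in probability. Every point of $\tau$ in the $i$-th cycle lies within $Y_i-M_i$ of an endpoint of that cycle. So the ordinary renewal set $\{Y_1+\dots+Y_j:j\ge0\}/N$ also converges to $\cA_\ga$. In particular its overshoot at $1$ converges to that of $\cA_\ga$. By the converse part of the Dynkin--Lamperti theorem \cite[Theorem 8.6.3]{BGT}, $\bP_\nu[Y>n]$ is regularly varying with index $-\ga$. By \eqref{nocl}, so is $\oF$.\qed

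\section{Asymptotic equivalence of the local renewal function.}\label{sec3}

\subsection{A criterion in terms of the cycles.}

We write $b(n):=A(n)/n$. We will use the following result for ordinary renewals.

\begin{theorem}[\cite{GL}, {\cite[Theorem 1.4]{CD}}]\label{iid}
Let $f$ be a probability on the positive integers with span $d$ and tail equivalent to $c/A(n)$, where $A$ is regularly varying with index $\ga$. Let $u_f:=\sum_{j\ge0}f^{*j}$. Along the multiples of $d$, $\liminf u_f(n)/b(n)=d\kappa/c$. This is a true limit if and only if $f$ satisfies \eqref{CD}, which is automatic when $\ga>1/2$.
\end{theorem}

\begin{prop}\label{crit}
Assume that $\tau$ is aperiodic and satisfies (i)--(iii). Then \eqref{SRT} holds at $x$ if and only if the three following conditions hold:
\begin{enumerate}
\item[(a)] the law of $Y$ under $\bP_\nu$ satisfies \eqref{CD};
\item[(b)] $G_x(n)=o(b(n))$;
\item[(c)] $\lim_{\gd\searrow0}\limsup_nb(n)^{-1}\sum_{z\le\gd n}\Omega_x(n-z)u_Y(z)=0$.
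\end{enumerate}
The convergence is uniform in $x$ if (b) and (c) are uniform and $\sup_x\Omega_x(n)$ is summable.
\end{prop}

\begin{proof}
Let $d$ be the span of $Y$ under $\bP_\nu$. We first show that
\begin{equation}\label{equi}
\sum_{j\equiv i\ (\mathrm{mod}\ d)}\Omega_x(j,\cdot)=\frac md\,\Pi\qquad\text{for every }i.
\end{equation}
It is enough to check that $\mu:=\sum_j\zeta^jG_\nu(j,\cdot)$ vanishes whenever $\zeta^d=1$ and $\zeta\ne1$. Since $\zeta^Y=1$ and $J_T$ has law $\nu$, we have $\int\mu(dx)\bE_x[\zeta^{\xi_1};J_1\in\cdot\,]=\mu$. So the finite measure $|\mu|$ is subinvariant for $J$, hence invariant. If $\mu\neq0$, this gives $\mu=cf\Pi$ with $c>0$ and $|f|=1$. Then $\bE_\Pi[f(J_0)\zeta^{\xi_1}\overline{f(J_1)}]=1$, which contradicts aperiodicity.

Assume (a). By Theorem \ref{iid}, $u_Y(n-j)/b(n)-(d\kappa/m)\ind_{d\mid n-j}$ tends to $0$ for each $j$, and it is bounded uniformly over $j\le(1-\gd)n$. By \eqref{equi} and dominated convergence, the terms $z>\gd n$ in \eqref{dec}, divided by $b(n)$, converge to $\kappa\Pi$ in total variation. The other terms are nonnegative. So under (a), \eqref{SRT} is equivalent to (b) and (c). The statement on uniformity follows from the same argument.

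It remains to deduce (a) from \eqref{SRT}. Fix $j_0$ with $\Omega_x(j_0)>0$, and let $n\to\infty$ in $j_0+d\mathbb Z$. We apply Fatou's lemma and the lower limit of Theorem \ref{iid} to the terms of \eqref{dec} with $n-z\ne j_0$, and obtain
\[
\kappa\ \ge\ \Omega_x(j_0)\limsup_{z\to\infty}\frac{u_Y(z)}{b(z)}+\Big(\frac md-\Omega_x(j_0)\Big)\frac{d\kappa}m .
\]
Thus $\limsup u_Y/b\le d\kappa/m$, and (a) follows from Theorem \ref{iid}.
\end{proof}

\subsection{Proof of Theorem \ref{main3}.}

Theorem \ref{main2} applies, so (i)--(iii) hold with $A\sim1/\oF$. By uniform ergodicity there are a multiple $l$ of $r$ and $\rho\in(0,1)$ such that $\sup_x\bP_x[T>l]\le\rho$. Set $\theta:=\rho^{1/l}$. For $I\subset\{1,\dots,k\}$ and integers $(n_i)_{i\in I}$, we have
\begin{equation}\label{block}
\bP_x[T\ge k,\ \xi_i=n_i\text{ for }i\in I]\le\rho^{-1-|I|}\,\theta^k\prod_{i\in I}H(n_i).
\end{equation}
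Indeed, $\{1,\dots,k-1\}$ contains at least $k/l-1$ consecutive intervals of length $l$. Conditionally on the past, each such interval disjoint from $I$ contributes a factor $\rho$, and each $i\in I$ contributes a factor $H(n_i)$.

The main step is to dominate the cycles by a compound geometric law. The separation between small and large increments is in the spirit of Newman's proof of Wiener's lemma \cite{Ne}. Define
\[
\Gamma(n):=\sup_x\sum_{k\ge0}\bP_x[\tau_k=n,\ T\ge k].
\]

\begin{lem}\label{dom}
The sequence $\Gamma*\Gamma$ is summable. If $H$ satisfies \eqref{CD}, so does $\Gamma*\Gamma$.
\end{lem}

\begin{proof}
Let $H_R(n):=H(n)\ind_{n>R}$. We apply \eqref{block} to the set $I$ of indices with $\xi_i>R$. The other increments have a sum $w\le kR$, so
\[
\bP_x[\tau_k=n,\,T\ge k]\le\theta^k\sum_{j\ge0}\binom kj\rho^{-1-j}\sum_{0\le w\le kR}H_R^{*j}(n-w).
\]
Define $c>0$ by $e^{cR}=\theta^{-1/2}$, and set $e_c(w):=e^{-cw}$. Then $\ind_{w\le kR}\le\theta^{-k/2}e_c(w)$, and $\sum_k\binom kj\theta^{k/2}\le(1-\sqrt\theta)^{-j-1}$. With $C_1:=\rho^{-1}(1-\sqrt\theta)^{-1}$, we obtain
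\[
\Gamma\le C_1\,e_c*\sum_{j\ge0}(C_1H_R)^{*j}.
\]
The constant $C_1$ does not depend on $R$, so we can fix $R$ such that $C_1\sum_nH_R(n)\le1/4$. Let $H_0$ be the probability proportional to $H_R$, and let $Z:=\sum_{j\ge1}2^{-j}H_0^{*j}$. Since $j+1\le2^j$,
\begin{equation}\label{GG}
\Gamma*\Gamma\le C\,e_{c/2}*(\gd_0+Z).
\end{equation}
This proves summability.

The generating functions satisfy $Z/(1-Z)=\frac12H_0/(1-H_0)$, so that $u_Z(n)=\frac12u_{H_0}(n)$ for $n\ge1$. The tail of $Z$ is equivalent to twice that of $H_0$, and the two laws have the same span. Using Theorem \ref{iid} in both directions, we see that $Z$ satisfies \eqref{CD} as soon as $H$ does.

Finally, \eqref{CD} is stable under convolution with $e_{c/2}$. Indeed, the shifts by $w>n/2$ give an exponentially small contribution. The shifts by $w\le n/2$ are controlled by \eqref{CD} at the point $n-w$, with $2\gd$ in place of $\gd$. We conclude by \eqref{GG}.
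\end{proof}

\emph{Proof of the first statement.} As $\Gamma(0)=1$, the sequences $\bP_\nu[Y=\cdot\,]$, $G_x$ and $\Omega_x$ are all bounded by $\Gamma*\Gamma$. This gives (a). The term $z=1$ in \eqref{CD} shows that $\Gamma*\Gamma(n)=o(b(n))$, which gives (b) and handles the term $z=0$ in (c). By (a), $u_Y(z)\le Cb(z)\le CA(z)^2/z$ for $z\ge1$, and (c) follows. All these bounds are uniform in $x$, so Proposition \ref{crit} applies.

\emph{Proof of the second statement.} By Proposition \ref{crit}, the law of $Y$ satisfies \eqref{CD}. In the formula \eqref{occ} for $mF(n)$ we separate three cases: $T>t_0$; $T\le t_0$ and $Y>n+L$; $T\le t_0$ and $Y\le n+L$. In the second case, some other increment of the cycle exceeds $L/t_0$. Using \eqref{block}, we get
\[
mF(n)\le H(n)\Big(\rho^{-2}\sum_{t>t_0}t\theta^t+t_0^2\sum_{j>L/t_0}H(j)\Big)+t_0\,\bP_\nu[n\le Y\le n+L].
\]
Since $H=O(F)$, we can choose $t_0$ and then $L$ so that the first term is at most $mF(n)/2$ for large $n$. Hence $F(n)\le C\sum_{w=0}^L\bP_\nu[Y=n+w]$ for large $n$, and $F$ satisfies \eqref{CD}.\qed

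\subsection{Proof of Theorem \ref{main4}.}

Condition (a) of Proposition \ref{crit} is automatic. Fix a small $\gep>0$. For almost every $x$ we have $\bE_x[Y^{\ga-\gep}]<\infty$. Since $\ga>1-\ga$,
\[
G_x(n)\le\bP_x[Y>n]\le C_xn^{-\ga+\gep}=o(b(n)),
\]
which is (b). Next, $u_Y(z)\le C(1+z)^{\ga+\gep-1}$, so the sum of $u_Y$ over any $T$ distinct integers is at most $CT^{\ga+\gep}$. Let $Y'$ have the law of $Y$ under $\bP_x$, and be independent of a cycle started from $\nu$. The points $Y'+\tau_k$, $k<T$, are distinct, so by H\"older's inequality
\[
\sum_{z\le n/2}\Omega_x(n-z)u_Y(z)\le C\,\bE_\nu\big[T^{\ga+\gep};\,Y'+Y\ge n/2\big]\le C_x\,n^{-(\ga-\gep)(1-(\ga+\gep)/p)}.
\]
The condition on $p$ reads $\ga(1-\ga/p)>1-\ga$. So the right side is $o(b(n))$ for small $\gep$, and (c) holds. Optimality is shown in the third example below.\qed

\subsection{Counterexamples.}\label{ex}

In each example, the increments are obtained by concatenating i.i.d.\ words of finite mean length, and the word $(1)$ has positive probability. The state $J$ is the unread part of the current word, and $T$ is the return time to the empty word. Then Assumption \ref{as} holds and $\tau$ is aperiodic. Let $F_0$ be the probability proportional to $n^{-1-\ga}$. In the last three examples, any word which is not described is a single letter of law $F_0$.

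\begin{enumerate}
\item \emph{Regular variation of $\oF$ is not sufficient.} Take the word $(1)$ with probability $1/2$, and the word $(n,n)$ with probability $F_0(n)/2$. Then $J$ is uniformly ergodic and $\oF(n)\sim cn^{-\ga}$. The limit of $\tau/N$ is $\cA_\ga$ together with the midpoint of each gap, so it has isolated points. The i.i.d.\ process with the same $F$ converges to $\cA_\ga$.

\item \emph{It is not necessary.} Let $0<\ga'<\ga$ and $\gamma>(\ga-\ga')/(1-\ga)$. With probability $cn^{-1-\ga'-\gamma}$, take the letter $n$ repeated $\lceil n^\gamma\rceil$ times. The sum of these words has a tail of order $n^{-(\ga'+\gamma)/(1+\gamma)}=o(n^{-\ga})$. So (iii) holds and $\tau/N\Rightarrow\cA_\ga$, although $\oF(n)\sim c'n^{-\ga'}$.

\item \emph{The exponent in Theorem \ref{main4} is optimal.} Let $1\le p<\ga^2/(2\ga-1)$ and $t_j:=\lceil2^{j\ga/p}\rceil$. With probability $cj^{-2}2^{-j\ga}$, take the letter $2^j$ followed by $t_j$ ones. Then (iii) holds, $A(n)\sim c'n^\ga$ and $\bE_\nu[T^p]<\infty$. Starting from the empty word, which has positive $\Pi$-measure, \eqref{dec} gives for $n=2^j+t_j$
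\[
u_\nu(n,\cE)\ge cj^{-2}2^{-j\ga}\sum_{z=1}^{t_j}u_Y(z)\ge c''j^{-2}n^{-\ga+\ga^2/p}\gg n^{\ga-1}.
\]

\item \emph{Domination cannot be dropped in Theorem \ref{main3}.} Let $\ga<1/2$. With probability $cj^{-1}2^{-j\ga}$, take the word $(k,2^j-k)$ with $k$ uniform in $\{1,\dots,2^j-1\}$. Then $T\le2$, (iii) holds and $A(n)\sim1/\oF(n)\sim c'n^\ga$. Also $F(n)=O(n^{-1-\ga})$, so $F$ satisfies \eqref{CD}. But $u_\nu(2^j,\cE)\ge cj^{-1}2^{-j\ga}\gg2^{j(\ga-1)}$.
\end{enumerate}

\section{The critical strip wetting model.}\label{sec4}

In this section, the constants $c$, $C$ and those implicit in $\asymp$ depend on $h$ but not on $a$. A hat denotes the same object for the walk $-S$.

\subsection{Estimates on the free process.}

For $x,y\ge0$, let
\[
p_n(x,y):=\int_{[0,\infty)^{n-1}}h(x_1-x)h(x_2-x_1)\cdots h(y-x_{n-1})\,dx_1\cdots dx_{n-1},
\]
and let $g:=\sum_{n\ge1}p_n$. Note that $\hat p_n(x,y)=p_n(y,x)$. With $q_n(x):=1\wedge\frac{1+x}{\sqrt n}$, we have
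\begin{equation}\label{ballot}
\bP_x[\cC_n]\asymp q_n(x),\qquad p_n(x,y)\le Cn^{-1/2}q_n(x)q_n(y).
\end{equation}
The first estimate is classical \cite[Theorem 5.1.7]{LL}. For the second, cut the path into three equal parts. Apply the first estimate to the first part and to the reversed last part, and apply Gnedenko's local limit theorem to the middle part.

Set $u^+(y):=g(0,y)$ and $u^-(x):=g(x,0)$. Cutting the path at its minimum gives Spitzer's formula
\begin{equation}\label{spitzer}
g(x,y)=u^+(y-x)\ind_{y\ge x}+u^-(x-y)\ind_{x>y}+\int_0^{x\wedge y}u^-(x-s)u^+(y-s)\,ds .
\end{equation}
The following lemma is proved in the appendix.

\begin{lem}\label{green}
One has $u^\pm\asymp1$, and hence $g(x,y)\asymp1+x\wedge y$. Moreover $u^-(x)-h(-x)$ tends to a constant $\chi>0$ as $x\to\infty$.
\end{lem}

\subsection{The critical point and the ground state.}

On $[0,a]^2$ the kernel $g$ lies between two positive constants. By Jentzsch's theorem, the associated operator and its adjoint have positive eigenfunctions $v$ and $\hat v$ for their common spectral radius, which we denote by $1/\gep$. We extend $v$ to $[0,\infty)$ by
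\begin{equation}\label{eig}
v(x)=\gep\int_0^ag(x,y)v(y)\,dy .
\end{equation}
Set $\omega:=1+\gep\ind_{[0,a]}$. Decomposing $g$ according to the first step, we get
\begin{equation}\label{harm}
v(x)=\int_0^\infty h(y-x)\omega(y)v(y)\,dy,\qquad x\ge0 .
\end{equation}
For $x>a$, \eqref{spitzer} gives $v(x)=\int_0^au^-(x-s)\mu(ds)$, where
\[
\mu(ds):=\gep\Big(v(s)+\int_s^au^+(y-s)v(y)\,dy\Big)ds .
\]
We normalize $v$ by $\mu([0,a])=1/\chi$, and $\hat v$ in the same way. Finally, let $w(x):=(1+x\wedge a)/(1+a)$.

\begin{lem}\label{ground}
One has $\gb_c^a=\log(1+\gep)$, $\gep\asymp1/(a(1+a))$ and $v\asymp\hat v\asymp w$. Moreover, uniformly in $a$,
\begin{equation}\label{flat}
v(x)=1+r_a(x)+o(1)\quad\text{as }x-a\to\infty,
\end{equation}
where $r_a\ge0$ and $\int_{a+L}^\infty r_a\le C\bP[X_1\le-L]$ for all $L>0$.
\end{lem}

\begin{proof}
Lemma \ref{green} gives \eqref{flat} with $r_a(x)=\int h(s-x)\mu(ds)$. It also shows that our normalization implies
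\[
\gep\int_0^a(1+y)v(y)\,dy\asymp1 .
\]
For $y\le a$ we have $w(x)(1+y)\le1+x\wedge y\le1+y$. So \eqref{eig} gives $cw\le v\le C$. Inserting this in the last display yields $\gep a(1+a)\asymp1$. Using \eqref{eig} again, $v(x)\le C(1+x)\gep a$, and therefore $v\asymp w$.

For $e^\gb=1+\gep$, iterating \eqref{harm} gives $Z_{N,a,\gb}\le v(0)/\inf v$, so $\gb\le\gb_c^a$. Now let $e^\gb=1+\gep'$ with $\gep'>\gep$. Let $g_\gl$ be the operator on $[0,a]$ with kernel $\sum_ne^{-\gl n}p_n$. Expanding the product $\prod_k(1+\gep'\ind_{S_k\in[0,a]})$ shows that
\[
\sum_Ne^{-\gl N}Z_{N,a,\gb}\ge\sum_{k\ge1}(\gep'g_\gl)^k1(0).
\]
By \eqref{ballot}, the kernel of $g_\gl$ tends to $g$ uniformly on $[0,a]^2$ as $\gl\searrow0$. So $\gep'g_\gl v\ge v$ on $[0,a]$ for some $\gl>0$, and the series diverges. Hence $\gb\ge\gb_c^a$.
\end{proof}

From now on $\gb=\gb_c^a$. Let $z_n(x,y)$ be defined as $p_n(x,y)$, with the extra factor $\prod_{i=1}^{n-1}\omega(x_i)$ in the integral. We expand $\omega=1+\gep\ind_{[0,a]}$, and call a time \emph{selected} when the second term is chosen. Summing over the last selected time,
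\begin{equation}\label{last}
z_n(x,y)=p_n(x,y)+\gep\sum_{i=1}^{n-1}\int_0^az_i(x,s)p_{n-i}(s,y)\,ds .
\end{equation}
The next proposition is the local renewal estimate we need.

\begin{prop}\label{heat}
There is $K_0\ge4$, independent of $a$, such that for $n\ge n_0:=K_0(1+a)^2$ and all $y\ge0$,
\begin{align}
\sum_{i\le n}z_i(x,y)&\le C\sqrt n\,w(x)&&\text{for }x\in[0,a],\label{sumz}\\
z_n(x,y)&\le Cn^{-1/2}w(x)w(y)&&\text{for }x\ge0.\label{locz}
\end{align}
\end{prop}

\begin{proof}
Set $\Lambda_n(x):=\gep\sum_{i\le n}\int_0^az_i(x,s)(1+s)\,ds$. For $s\le a$, \eqref{ballot} and Lemma \ref{green} give
\[
\sum_{l\le n}\bP_s[\cC_l,S_l>a]\ge n\bP_s[\cC_n]-\int_0^ag(s,y)\,dy\ge(1+s)(c\sqrt n-Ca)\ge\frac c2(1+s)\sqrt n,
\]
provided $K_0$ is large. By \eqref{harm}, $v(x)\ge c\int_a^\infty z_j(x,y)\,dy$ for every $j$. Summing over $j\le2n$ and using \eqref{last}, we get $2nv(x)\ge c\sqrt n\,\Lambda_n(x)$. The same holds for $-S$, so
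\begin{equation}\label{Lam}
\Lambda_n(x)+\hat\Lambda_n(x)\le C\sqrt n\,w(x),\qquad x\ge0 .
\end{equation}
By \eqref{last}, the left side of \eqref{sumz} is at most $C(1+x)+C\Lambda_n(x)$. This proves \eqref{sumz}.

For \eqref{locz}, let $\theta_n:=\sup_{x,y}z_n(x,y)/(w(x)w(y))$. Note that $q_n\le w$ when $n\ge n_0/4$. We first check that $\theta_n\le Cn^{-1/2}$ for $n_0/4\le n<n_0$. If $a\ge1$, then $z_n\le(1+\gep)^np_n\le Cp_n$, and we use \eqref{ballot}. If $a<1$, then $n$ is bounded, $w\ge1/2$ and $z_n\le\|h\|_\infty(1+\gep a\|h\|_\infty)^{n-1}\le C$.

Now let $n\ge n_0$. We use a familiar device from renewal theory, and write $n$ as the sum of the gaps between selected times. In terms of products of kernels, this gives
\[
nz_n=\sum_{i+j+k=n,\ j\ge1}L_i\,(jp_j)\,R_k,
\]
where $L_0$ and $R_0$ are the identity and, for $i,k\ge1$,
\[
L_i(x,s)=\gep z_i(x,s)\ind_{s\le a},\qquad R_k(s',y)=\gep\ind_{s'\le a}z_k(s',y).
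\]
Fix $\gd\in(0,1/2)$ and set $\theta^*:=\max_{n/4\le i<n}\theta_i$.
\begin{itemize}
\item \emph{Terms with $j>\gd n$.} By \eqref{ballot}, $jp_j(s,s')\le C_\gd\sqrt n\,q_n(s)q_n(s')$. At the endpoints $x$ and $y$ we use $q_n\le w$. At a selected point we use $q_n(s)\le(1+s)/\sqrt n$ and \eqref{Lam}. These terms contribute at most $C_\gd\sqrt n\,w(x)w(y)$.
\item \emph{Terms with $j\le\gd n$ and $k=0$.} Here $n/2\le i<n$, so their sum is at most
\[
\gd n\,\theta^*w(x)\,\gep\int_0^aw(s)g(s,y)\,ds\le C\gd n\,\theta^*w(x)w(y).
\]
The terms with $i=0$ are symmetric.
\item \emph{Terms with $j\le\gd n$ and $i,k\ge1$.} By symmetry we may assume that $i\ge n/4$. By \eqref{ballot}, $\sum_{j\le\gd n}jp_j(s,s')\le C\sqrt{\gd n}\,(1+s)(1+s')$. So their sum is at most
\[
C\theta^*w(x)\Big(\gep\int_0^aw(s)(1+s)\,ds\Big)\sqrt{\gd n}\ \hat\Lambda_n(y)\le C\sqrt\gd\,n\,\theta^*w(x)w(y).
\]
\end{itemize}
Altogether $\theta_n\le C\sqrt\gd\,\theta^*+C_\gd n^{-1/2}$, where $C$ does not depend on $\gd$. We choose $\gd$ such that $C\sqrt\gd\le1/4$, and \eqref{locz} follows by induction on $n$.
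\end{proof}

\subsection{The ground state chain.}

By \eqref{harm}, $h(y-x)\omega(y)v(y)/v(x)$ is the transition density of a Markov chain on $[0,\infty)$, whose law we denote by $\bQ$. This is the usual Doob transform, and its visits to the strip form the critical Markov renewal process of \cite{So1}. Note that
\[
\bQ_x[S_n\in dy]=z_n(x,y)\,\omega(y)\frac{v(y)}{v(x)}\,dy .
\]

\begin{prop}\label{chain}
Let $a=a_N=o(\sqrt N)$, and start $\bQ$ from any law on $[0,a_N]$. Let $B$ be a Brownian motion and let $t,\eta>0$.
\begin{enumerate}
\item $\max\{|v(S_n)-1|:n\le tN,\ S_n\ge\eta\sqrt N\}\to0$ in probability.
\item $S^N\Rightarrow|B|$.
\item If $n/N\to t$, the law of $S_n/\sqrt N$ converges to that of $|B_t|$ in total variation.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{sumz}, for large $N$,
\begin{equation}\label{occQ}
\sum_{1\le n\le tN}\bQ[S_n\in dy]\le C_t\sqrt N\,\omega(y)v(y)\,dy .
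\end{equation}

(1) Since the variance is finite, the set $\{y\ge\eta\sqrt N:r_a(y)>N^{-1/2}\}$ has Lebesgue measure at most $C\sqrt N\,\bP[X_1\le-\eta\sqrt N/2]=o(N^{-1/2})$. By \eqref{occQ}, the probability of visiting it before time $tN$ tends to $0$. We conclude by \eqref{flat}.

(2) Let $f$ be smooth, equal to $0$ on $(-\infty,\eta]$ for some $\eta>0$, and constant near $+\infty$. By Taylor's formula and dominated convergence,
\[
\Delta_N(x):=N\,\bE\Big[f\Big(\frac{x+X_1}{\sqrt N}\Big)-f\Big(\frac x{\sqrt N}\Big)\Big]=\frac12f''\Big(\frac x{\sqrt N}\Big)+o(1)
\]
uniformly in $x$. For large $N$, the function $f(\cdot/\sqrt N)$ vanishes on $(-\infty,a]$. Therefore
\[
\frac{f(S_n/\sqrt N)}{v(S_n)}-\frac1N\sum_{k<n}\frac{\Delta_N(S_k)}{v(S_k)}
\]
is a $\bQ$-martingale. Outside the strip $1/v\le C$, and $\int_0^a\omega\le C(1+a)$. So \eqref{occQ} gives $\bE^\bQ\sum_{k\le tN}1/v(S_k)\le C_tN$. Combining this with (1), we see that
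\[
f(S^N_t)-\frac12\int_0^tf''(S^N_s)\,ds
\]
differs from a martingale by a process whose supremum on compact intervals tends to $0$ in $L^1$.

These functions $f$, together with the constants, form a dense subalgebra of $C([0,\infty])$. By \cite[Chapter 3, Theorems 9.1 and 9.4]{EK}, $S^N$ is tight as a process in $[0,\infty]$. Every limit point $X$ starts from $0$ and solves the martingale problem for $\frac12f''$, for all such $f$. By \eqref{occQ}, the mean time spent by $X$ in $[0,\eta)$ before time $t$ is at most $C_t\eta$. So $X$ spends zero time at $0$.

Now let $f$ be smooth and constant near $+\infty$, with $f'(0)=0$. Cutting off $f'$ near $0$, we get functions $f_j$ which are constant near $0$, such that $f_j\to f$ uniformly and $f_j''\to f''$ boundedly on $(0,\infty)$. Hence $X$ also solves the martingale problem for this $f$. This is the martingale problem of reflected Brownian motion, which is well posed.

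(3) Let $0<\gd<t$ and $k=\lfloor\gd N\rfloor$. Let $\bQ'$ be the law of the process which follows $\bQ$ up to time $n-k$ and then makes $k$ steps of the free walk. On paths which stay above $\eta\sqrt N$ during $[n-k,n]$, the likelihood ratio $d\bQ/d\bQ'$ equals $v(S_n)/v(S_{n-k})$. By (1) and (2), letting $\eta\searrow0$, the total variation distance between the two laws up to time $n$ is asymptotically at most $\bP[B\text{ vanishes in }[t-\gd,t]]$. Under $\bQ'$, (2) and the local limit theorem show that $S_n/\sqrt N$ converges in total variation to $|B_{t-\gd}|$ plus an independent centered Gaussian variable of variance $\gd$. We conclude by letting $\gd\searrow0$.
\end{proof}

\subsection{Proof of Theorem \ref{main5}.}

The estimate on $\gb_c^a$ is part of Lemma \ref{ground}. We write $\bP^f$ and $\bP^c$ for the two critical measures. In the first three steps we assume that $a_N=o(\sqrt N)$.

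\emph{The free case.} We have $d\bP^f/d\bQ_0=v(0)/(Z_{N,a,\gb}\,v(S_N))$. By \eqref{locz},
\[
\bE^{\bQ_0}\big[1/v(S_N);\,S_N\le\eta\sqrt N\big]=\frac1{v(0)}\int_0^{\eta\sqrt N}z_N(0,y)\omega(y)\,dy\le C(\eta+N^{-1/2}).
\]
Together with Proposition \ref{chain}, this shows that $1/v(S_N)\to1$ in $L^1(\bQ_0)$. Hence $Z_{N,a,\gb}\sim v(0)$, and the total variation distance between $\bP^f$ and $\bQ_0$ on the first $N$ steps tends to $0$. In particular $S^N\Rightarrow|B|$ under $\bP^f$.

\emph{The constrained case.} Fix $t\in(0,1)$ and $k=\lfloor tN\rfloor$. Let $I:=\int_0^a\hat v$, and let $\gl$ be the probability $\hat v(y)dy/I$ on $[0,a]$. Define
\[
\psi_N(x):=\frac{\sqrt N}{I\,v(x)}\int_0^az_{N-k}(x,y)\,dy .
\]
Under $\bP^c$, the law of $(S_0,\dots,S_k)$ has density $\psi_N(S_k)/c_N$ with respect to $\bQ_0$, where
\[
c_N=\frac{\sqrt N}{I\,v(0)}\int_0^az_N(0,y)\,dy .
\]
By \eqref{locz}, $\psi_N\le C(1-t)^{-1/2}$.

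On the other hand, $(\omega v\hat v\psi_N)(\sqrt Nx)$ is the density of $S_{N-k}/\sqrt N$ under $\hat\bQ_\gl$. By Proposition \ref{chain} applied to $-S$, it converges in $L^1$ to $\varphi_{1-t}$, where $\varphi_s(x):=\sqrt{2/(\pi s)}\,e^{-x^2/(2s)}$. By \eqref{flat}, $(\omega v\hat v)(\sqrt Nx)\to1$ in Lebesgue measure on compact subsets of $(0,\infty)$. So $\psi_N(\sqrt N\,\cdot)\to\varphi_{1-t}$ in the same sense. Using the third statement of Proposition \ref{chain} under $\bQ_0$, we get
\[
\psi_N(S_k)-\varphi_{1-t}(S_k/\sqrt N)\to0\quad\text{in }L^1(\bQ_0).
\]
Thus $c_N$ has a positive limit. On $[0,t]$, $S^N$ converges to reflected Brownian motion weighted by a multiple of $\varphi_{1-t}(|B_t|)$, and this is the law of the reflected Brownian bridge on $[0,t]$.

It remains to control the end of the path. Take $t=1/2$. The law of the reversed path $(y_0,\dots,y_k)=(S_N,\dots,S_{N-k})$ under $\bP^c$ has density
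\[
\frac{\sqrt N\,z_{N-k}(0,y_k)}{c_N\,v(0)\,\hat v(y_k)}\le C
\]
with respect to $\hat\bQ_\gl$, again by \eqref{locz}. By Proposition \ref{chain}, $\sup_{[1-\gd,1]}S^N$ tends to $0$ in probability as $N\to\infty$ and then $\gd\searrow0$. So the convergence holds on $[0,1]$.

\emph{The contact set.} The space of closed subsets of $[0,1]$ is compact. Let $(X,\mathcal Z)$ be a limit point of $(S^N,\cI_N)$. Since $a_N=o(\sqrt N)$, we have $\mathcal Z\subset\{X=0\}$. For the converse, note that for $x>a$,
\[
\bQ_x[S_1>a,\dots,S_n>a]\le C\,\bP_x[\cC_n]\le C(1+x)/\sqrt n .
\]
Fix $\gd>0$ and $0<s<t<1-\gd$. We apply this bound with $n=\lfloor\gd N\rfloor$, at the first time from $\lfloor sN\rfloor$ on at which the chain is below $\eta\sqrt N$. Up to time $(t+\gd)N$, $\bP^f$ is close to $\bQ_0$ in total variation and $\bP^c$ has a bounded density with respect to $\bQ_0$. So in both cases the portmanteau theorem gives
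\[
\bP\Big[\min_{[s,t]}X<\eta,\ \ \mathcal Z\cap[s-\gd,t+\gd]=\emptyset\Big]\le C_{t,\gd}\,\eta .
\]
Letting $\eta\searrow0$ for rational $s,t,\gd$, we find that every zero of $X$ in $(0,1)$ belongs to $\mathcal Z$. Finally $0\in\mathcal Z$; we have $1\in\mathcal Z$ in the constrained case, and $X_1>0$ in the free case. Hence $\mathcal Z=\{X=0\}$.

\emph{Wide strips.} Suppose that $a_N\ge\gd\sqrt N$ along a subsequence. By Lemma \ref{ground}, $1\le(1+\gep)^N\le C_\gd$ along it. Therefore
\[
\bP^f\le C_\gd\,\bP[\,\cdot\,|\,\cC_N],\qquad\bP^c\le\frac{C_\gd\,\bP[\,\cdot\,|\,\cC_N]}{\bP[S_N\le\gd\sqrt N\,|\,\cC_N]} .
\]
Under $\bP[\,\cdot\,|\,\cC_N]$, $S^N$ converges to the Brownian meander \cite{Bo}. So the denominator is bounded away from zero, and every limit point along the subsequence is absolutely continuous with respect to the meander. The meander has no zero in $(0,1)$, whereas $B$ almost surely has one. Thus $S^N$ does not converge to $|B|$.\qed

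\section{Appendix.}

We prove Lemma \ref{green}. By the duality lemma \cite[Chapter XII]{Fe}, $u^+=\sum_{k\ge1}f^{*k}$, where
\[
f(y)=h(y)+\int_0^\infty u^-(s)h(y+s)\,ds,\qquad y\ge0,
\]
is the density of the first ascending ladder height. This variable has a finite mean because the variance is finite. The symmetric statements hold for $u^-$.

As a renewal density, $u^+$ has uniformly bounded integrals over unit intervals. Removing the constraint on the next to last position, we get
\[
u^+(y)\le h(y)+h*h(y)+\int_0^\infty u^+(s)\,h*h(y-s)\,ds .
\]
Now $h*h(x)\le2\|h\|_\infty\bP[|X_1|\ge|x|/2]$, and this bound is integrable and nonincreasing in $|x|$. So $u^+$ is bounded, and likewise $u^-$. It follows that
\[
h(y)\le f(y)\le h(y)+C\,\bP[X_1>y].
\]
In particular $f$ is bounded. The same domination shows that the continuous function $f*f$ is directly Riemann integrable. By the key renewal theorem \cite[Chapter XI]{Fe}, $u^+-f=f*f+f*f*u^+$ tends to the inverse of the mean ladder height. So $u^+(y)-h(y)$ has a positive limit, and $u^+$ is bounded below for large $y$.

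Finally, $f\ge h$ is bounded below near $0$. Hence $\sum_{j\le k}f^{*j}$ is bounded below on any given bounded interval when $k$ is large. Thus $u^+\asymp1$. The same argument applies to $u^-$, and the estimate on $g$ follows from \eqref{spitzer}.\qed

\end{document}
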